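\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Braces of order $p^4$ up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime $p\geq5$, the left braces of order $p^4$ are listed and all
isomorphisms between them are determined. The number of classes is
$$p^4+4p^3+22p^2+85p+127+(p+1)(p+3)\gcd(p-1,3)+(p+3)\gcd(p-1,4)+\gcd(p-1,5).$$
We first pass to left nilpotent pre-Lie rings, and then find normal forms for
these rings over each additive group.
\end{abstract}

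\section{Introduction}

A \emph{left brace} is an abelian group $(B,+)$ with a second group law $\circ$
such that
$$a\circ(b+c)+a=a\circ b+a\circ c\quad\text{for all }a,b,c\in B.$$
The notion is due to Rump \cite{Rump1}. The maps $\lambda_a(b)=a\circ b-a$ give
an action of $(B,\circ)$ on $(B,+)$, whose kernel is called the \emph{socle}.
This action yields an involutive non-degenerate set-theoretic solution of the
Yang--Baxter equation, and the construction of such solutions is the usual
reason for classifying braces. The additive Sylow subgroups of a finite left
brace are left braces, so prime power orders are the basic case.

Rump \cite{Rump2} settled the case of a cyclic additive $p$-group, and
Bachiller \cite{Ba} classified the left braces of order $p$, $p^2$ and $p^3$ up
to isomorphism. Nejabati Zenouz \cite{NZ} extended this to skew braces of order
$p^3$. The left braces of orders $2^4$ and $3^4$ have been enumerated by computer
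\cite{GV,BNY}.

For order $p^4$ and general $p$, the following is known. Pulji\'c, Smoktunowicz
and Nejabati Zenouz \cite{PSN} described the $\mathbb F_p$-braces that are not
right nilpotent, and Pulji\'c \cite{Pu1} showed that the other additive groups
give no further examples. Smoktunowicz \cite{Sm1} described the one-generated
strongly nilpotent $\mathbb F_p$-braces. The closest work to ours is that of
Pulji\'c \cite{Pu2}. For $p>5^5$ it gives parametrized multiplication tables of
nilpotent pre-Lie rings on $(\Z/(p))^4$, $\Z/(p)\times\Z/(p^3)$ and
$(\Z/(p^2))^2$. It does not decide which tables are isomorphic, and it does not
treat the group $(\Z/(p))^2\times\Z/(p^2)$. As far as we know, neither a list
without repetitions nor a formula for the number $b(p^4)$ of isomorphism classes
has been given.

Here we obtain both, for all five additive groups and every $p\geq5$. This
carries the classification of \cite{Ba} from order $p^3$ to order $p^4$. Our
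method does not apply to $p=2,3$, the two cases enumerated by computer. No
computer calculation is used in the proofs.

The main tool is the correspondence between braces and pre-Lie rings, due to
Smoktunowicz \cite{Sm2} and Trappeniers \cite{Tr}. Most of the rings are then
treated as central extensions. This is a standard method, used for instance for
nilpotent associative algebras in \cite{dG} and for four-dimensional complex
nilpotent pre-Lie algebras in \cite{AKKS}. The real analogue of the elementary
abelian case was studied by Kim \cite{Kim}.

Section 2 recalls the correspondence and proves some lemmas. Section 3 contains
the list and the enumeration. These are proved in Sections 4 to 6, according to
the additive group.

\section{Preliminary results}

Throughout, $p\geq5$ is a prime, $k=\Z/(p)$, $\eps\in k$ is a fixed non-square,
and $g_j=\gcd(p-1,j)$. We write $\gen{\dots}$ for additive span.

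A \emph{pre-Lie ring} is an abelian group $A$ with a biadditive product such
that
\begin{equation}\label{prelie}
[a,b]c=a(bc)-b(ac),\qquad\text{where }[a,b]=ab-ba.
\end{equation}
We call this \emph{the identity $(a,b,c)$}. It is enough to check it on additive
generators, once for each unordered pair $a\ne b$ and each $c$. With
$L_a(b)=ab$, it says that $L_{[a,b]}=[L_a,L_b]$. The ring is \emph{left
nilpotent} if all sufficiently long compositions of maps $L_a$ vanish.

\begin{theorem}[{\cite[Theorem 1.1]{Tr}}, extending \cite{Sm2}]\label{lazard}
Let $(A,+)$ be an abelian group of order $p^n$, with $n<p$. Given a left
nilpotent pre-Lie product on $A$, the map
$\Theta(a)=\sum_{i=1}^{n}\frac1{i!}L_a^{i-1}(a)$ is bijective, and
$$\Theta(a)\circ b=\Theta(a)+\sum_{i=0}^{n-1}\frac1{i!}L_a^i(b)$$
defines a left brace $\Br(A)$, the group of flows. This is a bijection between
the left nilpotent pre-Lie products and the left brace structures on $(A,+)$.
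\end{theorem}

The construction commutes with additive isomorphisms, so $\Br(A)\cong\Br(A')$ if
and only if $A\cong A'$. Since $\lambda_{\Theta(a)}=\exp L_a$, the socle of
$\Br(A)$ is $\Theta(\ker L)$.

From now on, \emph{ring} means left nilpotent pre-Lie ring of $p$-power order.
Put
$$\Ann(A)=\{a: aA=Aa=0\},\qquad A_1=A,\qquad A_{i+1}=pA_i+AA_i+A_iA.$$
We call $A$ \emph{nilpotent} if some $A_i$ is zero. In that case the ideals
$A_i$ decrease strictly until they vanish, and we put $d(A)=\dim_kA/A_2$.

If $|A|=p^n$, left nilpotency gives a \emph{flag}, that is, a chain of subgroups
$A=M_1\supset\dots\supset M_{n+1}=0$ with factors of order $p$ and
$AM_i\subseteq M_{i+1}$. We set $M_i=0$ for $i>n$. As in \cite{Tr}, let
$$N_i=\{a\in M_i: aM_j\subseteq M_{i+j}\text{ for all }j\}.$$
Then $N_1=A$, $N_n\subseteq\Ann(A)$, and $[A,N_i]\subseteq N_{i+1}$ by
\eqref{prelie}. So every map $[a,-]$ is nilpotent. In particular, \emph{an ideal
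of order $p$ lies in $\Ann(A)$}, because $L_a$ and $[a,-]$ both vanish on it.

\begin{lemma}\label{ann}
Let $A$ be a ring of order $p^n$, $1\le n\leq4$. Then $A$ is nilpotent if and
only if $\Ann(A)\neq0$, if and only if $\ker L\ne0$. If these conditions fail,
then $n=4$ and $pA=0$.
\end{lemma}

\begin{proof}
If $L_a=0$, then $L_{ba}=L_{[b,a]}=0$. So $\ker L$ is a left ideal. If it is
non-zero, it contains some $a\neq0$ with $Aa=0$, and then $a\in\Ann(A)$. This
gives the second equivalence.

We use induction on $n$, so that all smaller rings are nilpotent. A non-zero
nilpotent ring has non-zero annihilator. Conversely, if $\Ann(A)$ contains a
subgroup $I$ of order $p$, then $A/I$ is nilpotent, and so is $A$.

Now let $\Ann(A)=0$. Suppose that the exponent of $(A,+)$ is $p^{j+1}$ with
$j\geq1$. As $A/pA$ is nilpotent, $p^jA_i=0$ for large $i$. The last non-zero
$p^jA_i$ then lies in $\Ann(A)$, which is impossible. So $pA=0$.

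Clearly $n>1$. Let $M_n=\gen w$. For $a\in M_{n-1}$ we have
$wa=[w,a]\in\gen w$, so $wa=0$ by nilpotency of $[a,-]$. If $n=2$, this gives
$w\in\Ann(A)$. If $n=3$, take $x\notin M_2$ and put $y=wx=[w,x]\in N_2$. Then
$yM_2=0$ and $[A,y]\subseteq N_3=0$. The identity $(w,x,x)$ gives $yx=-xy$, so
$yx=0$ and $y\in\Ann(A)=0$. Thus $w\in\Ann(A)$ again. Hence $n=4$.
\end{proof}

Let $V$ be a $k$-space with basis $x,y$ and dual basis $X,Y$. A bilinear form on
$V$ is written
$$f=(f_1,f_2,f_3,f_4)=(f(x,x),f(x,y),f(y,x),f(y,y)).$$
A \emph{shear} is a change $x\mapsto x+\eta y$, $y\mapsto y$.

\begin{lemma}\label{shear}
A shear takes $f$ to exactly one of the following shapes:
$$\text{\rm(i) } f_4\ne0,\ f_3=0;\qquad
\text{\rm(ii) } f_4=f_1=0,\ f_2+f_3\neq0;\qquad
\text{\rm(iii) } f_4=f_2+f_3=0.$$
In {\rm(i)} and {\rm(ii)} the shear is unique. In {\rm(iii)} every shear fixes
$f$.
\end{lemma}

\begin{proof}
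The new form is
$(f_1+\eta(f_2+f_3)+\eta^2f_4,\ f_2+\eta f_4,\ f_3+\eta f_4,\ f_4)$.
\end{proof}

\begin{remark}\label{count}
We shall count orbits of $t\in k^*$ acting on coordinates by powers of $t$. One
non-zero coordinate with factor $t^j$ gives $g_j$ orbits. Two arbitrary
coordinates with factors $t^i,t^j$ give $1+g_i+g_j+(p-1)\gcd(p-1,i,j)$ orbits,
as one sees by separating the four possible supports. Adjoining a coordinate
with factor $t$ to $n$ others adds $p^n$ orbits, since a non-zero value of it is
made $1$ by a unique $t$.
\end{remark}

\section{Main theorems}

\paragraph{Notation.} Products of generators that are not shown are zero.
Parameters run through $k$ unless restricted. The pair $(\lambda,\mu)$ always
runs through
$$\Pi=\{(1,m):m\in k\}\cup\{(0,1)\}.$$
We put $(\lambda',\mu')=(0,-1)$ if $\lambda=1$, and $(\lambda',\mu')=(1,0)$ if
$\lambda=0$, so that $\mu\lambda'-\lambda\mu'=1$.

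A \emph{rule} such as ``$a:t^2;\ b,c:s$'' identifies $(a,b,c)$ with
$(t^2a,sb,sc)$ for all $s,t\in k^*$. Parameters not named in the rule are
unchanged. A row without a rule has no identifications. The columns headed $n$,
$n_0$, $n_1$ give numbers of isomorphism classes.

\begin{theorem}\label{main}
Let $p\geq5$. Every left brace of order $p^4$ is isomorphic to $\Br(A)$ for a
ring $A$ in the list below, and every entry of the list is a ring. Two entries
give isomorphic braces if and only if they lie in the same row and are equal or
identified by its rule. The socle is trivial exactly in row {\rm H}.
\end{theorem}

\paragraph{1. Additive group $\Z/(p^4)$.} With a generator $x$: $xx=p^ix$, for
$i=1,2,3,4$.

\paragraph{2. Additive group $\Z/(p)\times\Z/(p^3)$.} The generators $x,y$ have
orders $p^3,p$, and $w=p^2x$.
$$\begin{array}{l|llll|l|l}
&xx&xy&yx&yy&\text{rule}&n\\\hline
\rm B1&px+y&cw&dw&0&&p^2\\
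\rm B2&y&cw&dw&0&c,d:t^2&2p+3\\
\rm B3&px&cw&dw&0&c,d:t&p+2\\
\rm B4&px&cw&0&ew\ (e\neq0)&c:t;\ e:t^2&p+1\\
\rm B5&aw&cw&0&w&c:t;\ a:t^2&p+3\\
\rm B6&0&cw&(1-c)w&0&&p\\
\rm B7&aw&cw&-cw&0&a:s;\ c:t&4
\end{array}$$

\paragraph{3. Additive group $(\Z/(p^2))^2$.} The generators are $x,y$. In the
first four rows,
\begin{equation}\label{twodim}
\xi\xi'=p\bigl(l(\xi)\xi'+r(\xi')\xi+f(\xi,\xi',y)x-f(\xi,\xi',x)y\bigr)
\qquad(\xi,\xi'\in A).
\end{equation}
Here $l,r$ are linear forms on $A/pA$, and $f$ is a symmetric trilinear form on
$A/pA$. We write $f=(f_0,f_1,f_2,f_3)$, where $f_i$ is the value of $f$ with $i$
arguments $y$ and $3-i$ arguments $x$.
$$\begin{array}{l|lll|l|l}
&l&r&f&\text{rule}&n\\\hline
\rm C1&X&Y&(a,b,c,d)&&p^4\\
\rm C2&\lambda X&\mu X&(a,b,0,c),\ c\neq0&a:t^{-1};\ c:t^2&p(p+1)^2\\
\rm C3&\lambda X&\mu X&(a,0,1,0),\ (0,b,0,0)\text{ or }(1,0,0,0)&&(p+1)(2p+1)\\
\rm C4&0&0&\text{see below}&&6
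\end{array}$$
In C4 the cubic form $f(\xi,\xi,\xi)$ is $0$, $X^3$, $X^2Y$, $XY(X+Y)$,
$X(X^2-\eps Y^2)$, or one fixed irreducible cubic. In the other three rows,
\begin{equation}\label{C}
xx=y,\quad xy=p(ax+by),\quad yx=p(cx+dy),\quad yy=p(2c-a)y.
\end{equation}
$$\begin{array}{l|l|l|l}
&\text{conditions}&\text{rule}&n\\\hline
\rm C5&c\ne0,\ d=0&a,c:t^2;\ b:t&p^2+p\\
\rm C6&a\neq0,\ b=c=0&a:t^2;\ d:t&p+1\\
\rm C7&a=c=0&b,d:t&p+2
\end{array}$$

\paragraph{4. Additive group $(\Z/(p))^4$ or $(\Z/(p))^2\times\Z/(p^2)$.} The
generators are $x,y,z,w$, with $pz=pw=0$. Also $px=py=0$ unless other values are
given. The number of classes is $n_0$ for the first group and $n_1$ for the
second.

\medskip\noindent$\bullet$ \emph{Nilpotent, $d(A)\geq3$.} For
$\xi,\xi'\in\{x,y,z\}$ let $\xi\xi'=\beta(\xi,\xi')w$, and let $px=uw$. The
bilinear form $\beta$ is specified by $Q(\xi)=\beta(\xi,\xi)$ and
$K(\xi,\xi')=\beta(\xi,\xi')-\beta(\xi',\xi)$, in the coordinates $X,Y,Z$.
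{\small
$$\begin{array}{l|lll|l|ll}
&u&K&Q&\text{rule}&n_0&n_1\\\hline
\rm D1&0&0&0,\ X^2,\ XY,\ X^2-\eps Y^2,\ X^2+YZ&&5&0\\
\rm D2&0,1&Y\wedge Z&X^2,\ X^2+\eps Y^2,\ X^2+Y^2+aZ^2&&p+2&p+2\\
\rm D3&0,1&Y\wedge Z&0,\ Y^2+aZ^2&&p+1&p+1\\
\rm D4&0&Y\wedge Z&XZ+aY^2&a:t&2&0\\
\rm D5&1&Y\wedge Z&XZ+aX^2+Y^2+bZ^2&&0&p^2\\
\rm D6&1&Y\wedge Z&XZ+aX^2+mYZ\ (m\ne0)&a:t&0&2p-2\\
\rm D7&1&Y\wedge Z&XZ+aX^2+bZ^2&a:t;\ b:t^{-1}&0&p+2\\
\rm D8&1&0&aX^2,\ YZ+aX^2,\ Y^2-\eps Z^2+aX^2,\ XY+aZ^2&a:t&0&8\\
\rm D9&1&0&Z^2+aX^2&a:t^2&0&3\\
\rm D10&1&X\wedge Z&Y^2+bZ^2+aX^2,\ Y^2+mXZ,\ Y^2+bX^2\ (b=1,\eps)&&0&3p+2\\
\rm D11&1&X\wedge Z&Z^2+aX^2,\ mXZ,\ X^2&&0&2p+1\\
\rm D12&1&X\wedge Z&YZ+aX^2,\ XY+aZ^2&a:t&0&4
\end{array}$$}

\noindent$\bullet$ \emph{Nilpotent, $d(A)=2$.} For $\xi,\xi'\in\{x,y\}$ let
\begin{equation}\label{two}
\xi\xi'=\beta(\xi,\xi')z+\gamma(\xi,\xi')w,\qquad \xi z=l(\xi)w,\qquad
z\xi=r(\xi)w,\qquad p\xi=\psi(\xi)w.
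\end{equation}
In the rows E we have $l=r=0$. The set $R_a$ consists of $(0,0)$ and one chosen
pair $(b,c)\ne(0,0)$ for each value that $b^2+ac^2$ takes on non-zero pairs.
{\small
$$\begin{array}{l|lll|l|ll}
&\beta&\gamma&\psi&\text{rule}&n_0&n_1\\\hline
\rm E1&(0,1,1,0)&(a,0,0,1)&0&a:t^2&3&0\\
\rm E2&(1,0,0,0)&(0,1,0,1)\text{ or }(0,m+1,m,0)&0&&p+1&0\\
\rm E3&(a,0,0,1),\ a=1,\eps&(-ac,b+1,b-1,c),\ (b,c)\in R_a&0&&2p+1&0\\
\rm E4&(a,b,0,1)&(c,d,e,0)&X&a:t^2;\ b:t;\ c:st;\ d,e:s&0&p^3+2p^2+6p+9\\
\rm E5&(0,m,1-m,0)&(c,d,-d,e)&X&c:st;\ d:s;\ e:s/t&0&p^2+7p\\
\rm E6&(a,1,-1,0)&(c,0,0,1)&X&a:t;\ c:t^2&0&p+3\\
\rm E7&(a,1,-1,0)&0,\ (1,0,0,0)\text{ or }(0,1,1,0)&X&a:t&0&6\\
\rm E8&(1,0,0,0)&(0,d,0,1)&X&d:t&0&2\\
\rm E9&(1,0,0,0)&(0,d,e,0)&X&d,e:t&0&p+2
\end{array}$$}
In the rows F we have $\psi=uX+vY$, and $(*)$ stands for the rule
$c:t^2/s;\ u:st;\ v:t^2$.
{\footnotesize
$$\setlength{\arraycolsep}{3pt}
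\begin{array}{l|lllll|l|ll}
&\beta&\gamma&l&r&\text{conditions}&\text{rule}&n_0&n_1\\\hline
\rm F1&(a,0,0,1)&(0,b,0,0)&0&X&&a:t^2;\ b:s;\ u:s^2;\ v:s^2/t&6&p^2+5p+4+g_4\\
\rm F2&(0,1,1,0)&(0,0,0,c)&0&X&&(*)&2&p+6+g_3\\
\rm F3&(1,0,0,0)&(0,0,b,0)&X&Y&&b:t;\ u,v:t^2&2&(p+1)^2\\
\rm F4&(1,0,0,0)&(0,b\lambda',b\mu',c)&\lambda X&\mu X&u=0,\ v=1&b:t;\ c:t^3&0&(p+1)(p+1+g_3)\\
\rm F5&(1,0,0,0)&(0,0,0,1)&\lambda X&\mu X&v=0&u:t^4&p+1&(p+1)g_4\\
\rm F6&(1,0,0,0)&(0,b\lambda',b\mu',0)&\lambda X&\mu X&v=0&b:s;\ u:t^2&2p+2&4p+4\\
\rm F7&(1,0,0,0)&(0,0,-1,1)&X&X&v=0&&1&p-1\\
\rm F8&(a,1,0,1)&(0,0,b,0)&X&Y&a\neq0&b:t;\ u,v:t^2&2p-2&(p-1)(p+1)^2\\
\rm F9&(0,1,0,1)&(c,0,b,0)&X&Y&&b,c:t;\ u,v:t^2&p+2&p^3+p^2+p+1\\
\rm F10&(0,m+1,m,0)&(0,0,0,c)&X&mX&m\ne-\frac12&(*)&2p-2&(p-1)(p+6+g_3)\\
\rm F11&(0,0,-1,0)&(1,0,0,c)&X&-X&&u:t;\ c,v:t^2&3&p^2+2p\\
\rm F12&(0,1,0,0)&(0,0,1,c)&X&0&&c:s^{-1};\ u:s&2&p^2+2p-2\\
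\rm F13&(a,\frac12,-\frac12,0)&(0,0,0,c)&X&-\frac12X&uv=0&a:s/t;\ (*)&4&2p+7+g_3
\end{array}$$}

\noindent$\bullet$ \emph{Nilpotent, $d(A)=1$.} Here $l,r$ are scalars, $px=uw$,
and
\begin{equation}\label{one}
\begin{gathered}
xx=y,\qquad xy=\lambda z+e\lambda'w,\qquad yx=\mu z+e\mu'w,\qquad
yy=(\mu l+(\mu-\lambda)r)w,\\
xz=lw,\qquad zx=rw,\qquad yz=\sigma w.
\end{gathered}
\end{equation}
Put $\Delta=\mu\,(2\mu l+(\mu-3\lambda)r)$.
$$\begin{array}{l|l|l|ll}
&\text{conditions}&\text{rule}&n_0&n_1\\\hline
\rm G1&\sigma=1,\ (\lambda,\mu)=(0,1),\ l=0&r:t;\ e:t^2;\ u:t^4&p+3&p^2+p-2+g_4\\
\rm G2&\sigma=0,\ (l,r)\in\Pi,\ e=0&u:t^3&(p+1)^2&(p+1)^2g_3\\
\rm G3&\sigma=0,\ (l,r)\in\Pi,\ \Delta=0,\ e=1&&2p+1&(2p+1)(p-1)\\
\rm G4&\sigma=l=r=0,\ u=1&e:t^2&0&3p+3\\
\rm G5&\sigma=l=r=u=0,\ (\lambda,\mu)=(0,1),\ e=1&&1&0
\end{array}$$

\noindent$\bullet$ \emph{Not nilpotent.}
$$\begin{array}{l|l|l|ll}
&\text{products}&\text{rule}&n_0&n_1\\\hline
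\rm H&xx=az,\ \ xz=zx=w,\ \ wx=y,\ \ wy=z,\ \ yy=-w&a:t^5&1+g_5&0
\end{array}$$

\begin{theorem}\label{number}
For $p\geq5$, the numbers of isomorphism classes of left braces of order $p^4$
are as follows.
$$\begin{array}{l|l}
\text{additive group}&\text{number}\\\hline
\Z/(p^4)&4\\
\Z/(p)\times\Z/(p^3)&p^2+6p+13\\
(\Z/(p^2))^2&p^4+p^3+5p^2+7p+10\\
(\Z/(p))^2\times\Z/(p^2)&3p^3+15p^2+54p+57+(p+1)(p+3)g_3+(p+3)g_4\\
(\Z/(p))^4&p^2+18p+43+g_5
\end{array}$$
Consequently
$$b(p^4)=p^4+4p^3+22p^2+85p+127+(p+1)(p+3)g_3+(p+3)g_4+g_5.$$
Exactly $1+g_5$ of these braces have trivial socle.
\end{theorem}

\begin{proof}
Add up the numbers in the list. For the last two groups the subtotals are
$$\begin{array}{l|ll}
&n_0&n_1\\\hline
\rm D&2p+10&p^2+10p+21\\
\rm E&3p+5&p^3+3p^2+15p+22\\
\rm F&8p+21&2p^3+8p^2+26p+14+(2p+2)g_3+(p+2)g_4\\
\rm G&p^2+5p+6&3p^2+3p+(p+1)^2g_3+g_4\\
\rm H&1+g_5&0
\end{array}$$
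and the result follows.
\end{proof}

\begin{remark}
The formula gives $b(5^4)=2308$ and $b(7^4)=5834$. Two parts of the list recover
known counts. Rows C1--C4 correspond to the $p^4+p^3+4p^2+4p+7$ two-dimensional
$k$-algebras counted by Petersson and Scherer \cite{PS}. The associative rings
with $pA=0$ are those in D and E, those in F5--F7 with $\lambda=\mu=1$, and the
one in G2 with $\lambda=\mu=l=r=1$. They number $5p+20$, in agreement with
\cite{dG}.
\end{remark}

It remains to prove Theorem \ref{main} and the numbers in its list. By Theorem
\ref{lazard} we have to classify the rings of order $p^4$. By Lemma \ref{ann} we
may assume that $A$ is nilpotent, except in Section \ref{trivial}.

In each case we first find all multiplication tables and all changes of
generators. We then normalize the constants one after another, keeping only the
changes that preserve the normalizations already made. What remains at the end
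is the rule of the row. This proves both that the list is complete and that it
has no further identifications. The tables other than H are visibly nilpotent.
Counts that are not explained follow directly from Remark \ref{count}.

\section{$(A,+)$ isomorphic to $\Z/(p^4)$ or $\Z/(p)\times\Z/(p^3)$}

In the cyclic case $xx=ax$ with $p\mid a$, and a change of generator multiplies
$a$ by an arbitrary unit. This gives four classes, as in \cite{Rump2}.

In the other case, the elements killed by $p$ form the ideal $\gen{y,w}$. Its
image in $A/\gen w$ has order $p$, so it lies in the annihilator. Also
$A/\gen{px,y}$ has order $p$, hence zero product. Therefore
$$xx=pax+by,\quad xy=cw,\quad yx=dw,\quad yy=ew,\qquad
a\in\Z/(p^2),\quad b,c,d,e\in k.$$
The identity $(x,y,x)$ says that $be=0$, and $(x,y,y)$ always holds. The other
pairs of generators are $x'=\alpha x+\eta y$, $y'=\delta y+\theta w$, with
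$\alpha,\delta$ prime to $p$. Then $w'=\alpha w$, and
\begin{gather*}
b'=\alpha^2b/\delta,\qquad c'=\delta(c+\eta e/\alpha),\qquad
d'=\delta(d+\eta e/\alpha),\qquad e'=\delta^2e/\alpha,\\
a'=\alpha a+p\bigl(\eta(c+d)+(\eta^2e-\theta b')/\alpha\bigr).
\end{gather*}

If $b\neq0$, then $e=0$. We make $b=1$, which leaves $\delta=\alpha^2$ in $k$.
Using $\alpha$ and $\theta$ we make $a=1$ or $a=0$. In the first case
$\alpha\equiv1\pmod p$ from then on. This gives B1 and B2.

If $b=0$ and $a$ is a unit, we make $a=1$. Keeping this forces
$\alpha\equiv1\pmod p$, and for any $\eta,\delta$ some such $\alpha$ does keep
it. If $e=0$ we get B3. If $e\ne0$, a unique $\eta$ makes $d=0$, and we get B4.

If $b=0$ and $a=pa_1$, the form $(a_1,c,d,e)$ is subject to shears and to the
factors $(\alpha,\delta,\delta,\delta^2/\alpha)$. The three shapes of Lemma
\ref{shear} give B5, B6 and B7.

\section{$(A,+)$ isomorphic to $(\Z/(p^2))^2$}

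\subsection{$A/pA$ has zero product}

The product is $p$ times a bilinear product on $V=A/pA$. The latter is
arbitrary, because all triple products in $A$ vanish. Since every element of
$GL(V)$ lifts to $(A,+)$, we must classify two-dimensional $k$-algebras. This is
known (see \cite{PS}). We include a short argument, based on the familiar
decomposition into two linear forms and a binary cubic.

For the product on $V$ given by the bracket in \eqref{twodim}, the traces of
left and right multiplication are $2l+r$ and $l+2r$. As $p\neq3$, the product
determines $l$, $r$ and then $f$. Both spaces have dimension $8$, so every
product has this form. Under a change of basis, $l$ and $r$ are unchanged as
forms, and $f$ is divided by the determinant.

If $l,r$ are independent, there is a unique basis with $l=X$, $r=Y$. This is C1.

If they span a line, we make $(l,r)=(\lambda X,\mu X)$ with
$(\lambda,\mu)\in\Pi$. The remaining changes are generated by $y\mapsto ty$,
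which multiplies $f_i$ by $t^{i-1}$, and by the shears, which take $f$ to
$$(f_0+3\eta f_1+3\eta^2f_2+\eta^3f_3,\ f_1+2\eta f_2+\eta^2f_3,\
f_2+\eta f_3,\ f_3).$$
If the last non-zero entry is $f_i$ with $i\geq1$, a unique shear makes
$f_{i-1}=0$. Otherwise shears fix $f$. This gives C2 and C3.

If $l=r=0$, scalar matrices multiply $f$ by any element of $k^*$. So a non-zero
$f$ is determined, up to isomorphism, by its roots on the projective line. The
group $PGL_2(k)$ is transitive on each of the five factorization types. Indeed,
this is clear for repeated roots. For distinct roots, choose a matching of the
roots that commutes with Frobenius; the unique projectivity inducing it also
commutes with Frobenius, so it is defined over $k$. This gives C4.

\subsection{$A/pA$ has non-zero product}

The nilpotent algebra $A/pA$ has a basis $x,xx$ with all other products zero. So
$A$ has generators $x$ and $y=xx$, with $xy=p(ax+by)$, $yx=p(cx+dy)$ and
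$yy\in pA$. The identity $(x,y,x)$ reads $p(a-c)y=pcy-yy$, and then $(x,y,y)$
holds. This is \eqref{C}.

The other choices are $x'=\alpha x+\eta y$, with $\alpha$ a unit, and
$y'=\alpha^2y+\alpha\eta(xy+yx)+\eta^2yy$. We find
$$x'y'=\alpha^3xy+3pc\alpha^2\eta y,\qquad
y'x'=\alpha^3yx+3pc\alpha^2\eta y.$$
Since $py'=p\alpha^2y$, it follows that
$$(a',b',c',d')=(\alpha^2a,\ \alpha b+(3c-a)\eta,\ \alpha^2c,\
\alpha d+2c\eta).$$
A unique $\eta$ modulo $p$ removes $d$ if $c\neq0$, and removes $b$ if
$c=0\ne a$. If $a=c=0$, then $\eta$ has no effect. This gives C5, C6 and C7.

\section{$(A,+)$ isomorphic to $(\Z/(p))^4$ or $(\Z/(p))^2\times\Z/(p^2)$}

Now $|pA|\le p$, so $pA\subseteq\Ann(A)$. Hence $p(ab)=(pa)b=0$ for all $a,b$,
and $pA_2=0$.

\subsection{$d(A)\geq3$}

If $d(A)=4$ we have the zero product on $k^4$, the first entry of D1. Otherwise
$A_2=\gen w\subseteq\Ann(A)$. The ring is given by $\xi\xi'=\beta(\xi,\xi')w$
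and $p\xi=\psi(\xi)w$, where $\beta,\psi$ are arbitrary forms on $A/A_2$, not
both zero. A scalar change of basis by $\alpha$, together with
$w\mapsto\omega w$, multiplies $\beta$ and $\psi$ by the independent factors
$\alpha^2/\omega$ and $\alpha/\omega$.

So we must classify the pairs $(Q,K)$ under linear substitutions and a common
non-zero factor. If $\psi\neq0$ we take $\psi=X$, and the substitutions must
preserve $kX$.

We recall that the $SL_2(k)$-classes of binary quadratic forms are
\begin{equation}\label{sl2}
0,\qquad \eps Y^2,\qquad Y^2+aZ^2\quad(a\in k).
\end{equation}
Indeed, a non-degenerate form represents $1$, so its determinant determines its
class. A form of rank one is determined by the square class of its non-zero
values.

\paragraph{Case $\psi=0$.} If $K=0$, the classification of quadratic forms gives
D1. Otherwise we make $K=Y\wedge Z$, with radical $kx$, and write
\begin{equation}\label{Q}
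Q=aX^2+X\ell(Y,Z)+Q_0(Y,Z).
\end{equation}
The following three cases are invariant.

If $a\ne0$, we make $\ell=0$ and $a=1$. What remains is $X\mapsto\nu X$ and a
substitution $T$ in $Y,Z$ with $\det T=\nu^2$, followed by division by $\nu^2$.
This acts on $Q_0$ through the arbitrary element $T/\nu$ of $SL_2(k)$, and gives
D2.

If $a=0$ and $\ell=0$, the action is $Q_0\mapsto(Q_0\circ T)/\det T$ for
arbitrary $T$. It preserves the determinant of $Q_0$ and merges the two forms of
rank one in \eqref{sl2}. This gives D3.

If $a=0$ and $\ell\neq0$, we make $\ell=Z$. Adding multiples of $Y,Z$ to $X$
removes the terms $YZ$ and $Z^2$. Rescaling leaves the two forms of D4, which
have different ranks.

\paragraph{Case $\psi=X$, with $K$ non-zero on $\ker X$.} The radical of $K$ is a
complement of $\ker X$, and we take $x$ in it. Then we may assume $K=Y\wedge Z$,
and only $X\mapsto\nu X$ and substitutions in $Y,Z$ remain. Write $Q$ as in
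\eqref{Q}. If $\ell=0$, the arguments above give D2 and D3.

Otherwise we make $\ell=Z$. This leaves
$(X,Y,Z)\mapsto(\alpha X,\alpha Y+\eta Z,\delta Z)$, followed by division by
$\alpha\delta$. Let $Q_0=qY^2+mYZ+bZ^2$. A unique $\eta$ removes $m$ if $q\ne0$,
and removes $b$ if $q=0\neq m$. If $q=m=0$, then $\eta$ has no effect. With
$t=\alpha/\delta$, the coefficients $(a,q,m,b)$ have factors $(t,t,1,t^{-1})$.
This gives D5, D6 and D7.

\paragraph{Case $\psi=X$, $K=0$.} The form $Q_0$ in \eqref{Q} is the restriction
of $Q$ to $\ker X$. If it is non-degenerate, we remove $\ell$. All non-zero
multiples of $Q_0$ are equivalent to $Q_0$, so only the class of $Q_0$ and the
vanishing of $a$ matter.

If $Q_0$ is $Z^2$ or $0$, and $\ell$ does not vanish on its radical, we reach
$XY+Q_0$. Otherwise we remove $\ell$ and reach $Q_0+aX^2$. Here $a$ matters up
to squares if $Q_0=Z^2$, and up to any non-zero factor if $Q_0=0$. Altogether
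these are D8 and D9.

\paragraph{Case $\psi=X$, with $K\ne0$ vanishing on $\ker X$.} We make
$K=X\wedge Z$. This leaves
$$X\mapsto\nu X,\qquad Z\mapsto\delta Z+\eta X,\qquad
Y\mapsto\alpha Y+\theta Z+\theta'X,$$
followed by division by $\nu\delta$. Write $Q=qY^2+Y\ell(X,Z)+Q_1$, with
$Q_1=bZ^2+mXZ+aX^2$.

If $q\neq0$, we make $\ell=0$ and $q=1$. Then $\nu\delta=\alpha^2$, so
$t=\delta/\nu$ is an arbitrary non-zero square. As before, $\eta$ removes $m$ if
$b\ne0$, and removes $a$ if $b=0\neq m$. The factors of $(b,m,a)$ are
$(t,1,t^{-1})$. This gives D10. If $q=0$ and $\ell=0$, the same argument applies
with $t$ arbitrary, and gives D11.

If $q=0$ and $\ell\ne0$, then $\ell$ reduces to exactly one of $Z$ and $X$.
Changing $Y$ removes the multiples of $\ell$ from $Q_1$. The remaining
coefficient scales to $0$ or $1$, according to the rank of $Q$. This gives D12.

\subsection{$d(A)=2$}

Here $A_2\cong k^2$. Each of $pA$ and $A_3$ has order at most $p$ and lies in
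$\Ann(A)$. If both are non-zero they coincide, since otherwise they would span
$A_2$ and force $A_3=0$. So we can choose a basis $z,w$ of $A_2$ with
$pA+A_3\subseteq\gen w\subseteq\Ann(A)$. Let $x,y$ lift a basis of $V=A/A_2$.

Then \eqref{two} holds with $\beta\neq0$, and $zz\in\gen w$. The identity
$(\xi,z,\xi')$ says that $\beta(\xi,\xi')zz=0$, so $zz=0$. The only other
non-trivial identities are $(x,y,\xi)$. They say that
\begin{equation}\label{cond}
(\beta_2-\beta_3)\,r=l(x)\beta(y,-)-l(y)\beta(x,-).
\end{equation}

If $l=r=\psi=0$, then $\beta$ and $\gamma$ are independent, and the isomorphism
class of $A$ is the $GL(V)$-orbit of the plane $P=\gen{\beta,\gamma}$.

In all other cases $\gen w=pA+A_3$ is characteristic, and the changes of
generators are composed of the following.
\begin{itemize}
\item The changes $\xi\mapsto\xi+h(\xi)z+h'(\xi)w$ and $z\mapsto z+\theta w$.
They only alter $\gamma$, adding $l\otimes h+h\otimes r-\theta\beta$ to it. So
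$\gamma$ matters only modulo
$$U=k\beta+\{l\otimes h+h\otimes r: h\in V^*\}.$$
\item Changes of basis of $V$, and $z\mapsto\zeta z$, $w\mapsto\omega w$.
\end{itemize}
We always take $y$ in the kernel of the first non-zero form among $l,r,\psi$.
The changes of basis of $V$ are then generated by the shears and by
$(x,y)\mapsto(\alpha x,\delta y)$. The diagonal changes multiply the coordinates
of our forms by
\begin{equation}\label{factors}
\beta:\frac{(\alpha^2,\alpha\delta,\alpha\delta,\delta^2)}{\zeta},\qquad
\gamma:\frac{(\alpha^2,\alpha\delta,\alpha\delta,\delta^2)}{\omega},\qquad
l,r:\frac{\zeta(\alpha,\delta)}{\omega},\qquad
\psi:\frac{(\alpha,\delta)}{\omega}.
\end{equation}

\subsubsection{$l=r=\psi=0$}

Let $\mathcal S$ be the space of symmetric forms, with the non-degenerate
quadratic form $\det$. The action $S\mapsto(S\circ T)/\det T$ gives the
classical isomorphism $PGL_2(k)\cong SO(\mathcal S)$. There are three orbits of
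lines in $\mathcal S$, spanned by $(a,0,0,1)$ with $a=0,1,\eps$. Their
orthogonal complements represent the planes $P\subseteq\mathcal S$, and give E1.

Otherwise we may assume that $P\cap\mathcal S=k\beta$ and
$\gamma=(0,1,-1,0)+S$, with $S\in\mathcal S$.

If $\beta$ has rank one, take $\beta=(1,0,0,0)$. This fixes the line $ky$, and
$\gamma_1$ can be ignored. If $\gamma_4\ne0$, a shear and a rescaling give
$\gamma=(0,1,0,1)$. If $\gamma_4=0$, the ratio $(\gamma_2:\gamma_3)\neq(1:1)$ is
a complete invariant. This is E2.

If $\beta=(a,0,0,1)$ with $a=1$ or $\eps$, there is a unique choice of $S$
orthogonal to $\beta$. It has the form $S=(-ac,b,b,c)$, with
$\det S=-(b^2+ac^2)$. The stabilizer of $k\beta$ in $SO(\mathcal S)$ induces the
full orthogonal group of $\beta^\perp$. By Witt's theorem, its orbits on
non-zero vectors are given by the value of $\det$. There are $p$ such values if
$-a$ is a square, and $p-1$ otherwise. With the two cases $S=0$, this gives the
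$2p+1$ classes of E3.

\subsubsection{$l=r=0$ and $\psi\neq0$}

We make $\psi=X$, which leaves $\omega=\alpha$. Here $U=k\beta$. Put $s=\delta$
and $t=\alpha/\delta$. Then $\gamma$ has factors $(st,s,s,s/t)$, and $\beta$ has
factors $(t,1,1,1/t)$ times an arbitrary non-zero scalar.

Apply Lemma \ref{shear} to $\beta$. Shapes (i) and (ii) use up the shear.
Reducing $\gamma$ modulo $\beta$ then gives E4 and E5.

In shape (iii), $\beta$ scales to $(a,1,-1,0)$ or $(1,0,0,0)$, and shears are
still available. In the first case $\gamma$ has a unique symmetric
representative, and Lemma \ref{shear} applied to it gives E6 and E7. In the
second case $\gamma_1$ is ignored. A shear removes $\gamma_3$ if $\gamma_4\ne0$,
and has no effect otherwise. This gives E8 and E9.

We count E4. Modulo $s$, the triple $(c,d,e)$ takes $p^2+p+2$ values, of which
$p+3$ are fixed by $t=-1$. So there are $p(p^2+p+2)$ orbits with $b\neq0$, and
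$2\cdot\frac12(p^2+2p+5)$ with $b=0\ne a$. There are $2(p+2)$ with $a=b=0$. The
total is $p^3+2p^2+6p+9$.

In E5, for each $m$ there are $p-1$ orbits with $cde\ne0$, two with $ce\neq0=d$,
and one for each of the other six supports. The total is $p(p+7)$.

\subsubsection{$(l,r)\neq(0,0)$ and $\beta$ symmetric}

Suppose that $l=0$. Then \eqref{cond} holds. We make $r=X$, which leaves
$\omega=\alpha\zeta$. The space $U$ is spanned by $\beta$, $(1,0,0,0)$ and
$(0,0,1,0)$. By Lemma \ref{shear} we may take $\beta$ to be $(a,0,0,1)$,
$(0,1,1,0)$ or $(1,0,0,0)$, and in the first two cases no shear remains.

In the first case $\zeta=\delta^2$, and \eqref{factors} gives F1 with
$t=\alpha/\delta$, $s=1/\delta$. In the second case $\zeta=\alpha\delta$, and we
get F2 with $t=1/\alpha$, $s=1/\delta$. The third case is treated below.

In F1 there are $3\cdot 2$ orbits with $\psi=0$, and $3(p+1)$ with $v=0\ne u$.
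If $v\neq0$, we make $v=1$, so that $t=s^2$. Then $(b,u,a)$ has factors
$(s,s^2,s^4)$, giving $p^2+2p+1+g_4$ orbits. In F2 there are $6$ orbits with
$c=0$. If $c=1$, then $s=t^2$ and $(u,v)$ has factors $(t^3,t^2)$, giving
$p+2+g_3$ orbits. Two of the orbits of F2 have $\psi=0$.

Suppose that $l\ne0$, and make $l=X$. Then \eqref{cond} says that
$\beta(y,-)=0$. So we may take $\beta=(1,0,0,0)$, which leaves $\zeta=\alpha^2$
and $\omega=\alpha^3$. If $r(y)\neq0$, we make $r=Y$. This uses up the shear and
forces $\delta=\alpha$. Now $U=\{\gamma:\gamma_3=0\}$, and we get F3 with
$t=1/\alpha$.

There remains the case $\beta=(1,0,0,0)$, $(l,r)=(\lambda X,\mu X)$ with
$(\lambda,\mu)\in\Pi$. Again $\omega=\alpha^3$. The space $U$ is spanned by
$\beta$ and $(0,\lambda,\mu,0)$. So the class of $\gamma$ is given by
$b=\mu\gamma_2-\lambda\gamma_3$ and $c=\gamma_4$. Shears and diagonal changes
take $(b,c,u,v)$ respectively to
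$$(b+\eta(\mu-\lambda)c,\ c,\ u+\eta v,\ v)\qquad\text{and}\qquad
(\delta b/\alpha^2,\ \delta^2c/\alpha^3,\ u/\alpha^2,\ \delta v/\alpha^3).$$
\begin{itemize}
\item If $v\neq0$, we make $(u,v)=(0,1)$. Then $\eta=0$ and $\delta=\alpha^3$,
giving F4.
\item If $v=c=0$, we get F6.
\item If $v=0\ne c$, and either $\lambda\neq\mu$ or $b=0$, we make
$(b,c)=(0,1)$. Then $\delta^2=\alpha^3$, so $\alpha$ is an arbitrary non-zero
square. This gives F5.
\item If $v=0$, $\lambda=\mu$ and $bc\ne0$, a unique pair $(\alpha,\delta)$
makes $b=c=1$. This gives F7.
\end{itemize}

\subsubsection{$(l,r)\neq(0,0)$ and $\beta$ not symmetric}

By \eqref{cond}, $l\ne0$. We make $l=X$ and $\beta=(a,m+1,m,e)$, which leaves
$\zeta=\alpha\delta$ and $\omega=\alpha^2\delta$. Condition \eqref{cond} now
says that $r=mX+eY$. Therefore
$$U=\gen{(a,m+1,m,e),\ (m+1,e,0,0),\ (0,1,m,e)}.$$
With $t=1/\alpha$ and $s=1/\delta$, the factors are
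$$a:s/t,\qquad e:t/s,\qquad \gamma:(s,t,t,t^2/s),\qquad u:st,\qquad v:t^2.$$

If $e\neq0$, we make $m=0$ and $e=1$. This uses up the shear and forces $s=t$.
A complement of $U$ is $\{(0,0,b,0)\}$ if $a\ne0$, and $\{(c,0,b,0)\}$ if $a=0$.
This gives F8 and F9.

If $e=0$, then $m$ is an invariant. Suppose that $m\ne-1/2$. A unique shear
makes $a=0$. The vectors $(m+1,m)$ and $(1,m)$ have determinant $m^2$. Hence
$U=\{\gamma:\gamma_4=0\}$ unless $m=-1$ or $m=0$. For $m=-1$ the coordinate
$\gamma_1$ also survives modulo $U$, and for $m=0$ the coordinate $\gamma_3$
does. If there is no extra coordinate, or if it is zero, we get F10, which is
counted like F2. Otherwise we make it $1$. This forces $s=1$ or $t=1$
respectively, and gives F11 and F12.

Finally let $e=0$ and $m=-1/2$. Then $U=\{\gamma:\gamma_4=0\}$, and a shear only
replaces $u$ by $u+\eta v$. We remove $u$ when $v\neq0$, and get F13. If $a=1$,
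then $s=t$, and there are $2$ orbits with $\psi=0$ and $2(p+1)$ others. If
$a=0$, there are $2$ orbits with $\psi=0$, $4$ with $v\ne0$, and $1+g_3$ with
$u\neq0$.

\subsection{$d(A)=1$}

Let $\gen w=pA$ if $pA\neq0$. If $pA=0$, let $w$ be a non-zero element of the
last non-zero $A_i$; here $i\geq3$, since $A_2/A_3$ is spanned by a single
square. Then $\bar A=A/\gen w$ is a three-dimensional nilpotent $k$-algebra with
one generator. It has a basis $x$, $y=xx$, $z$, where $z$ spans $\bar A_3$.

In $\bar A$ the identity $(x,y,x)$ gives $yy=0$. So $xy=\lambda z$ and
$yx=\mu z$ are not both zero, and we scale $z$ so that $(\lambda,\mu)\in\Pi$.
Lift $x,z$ to $A$ and put $y=xx$. After adding a multiple of $w$ to $z$, the
products $xy$ and $yx$ are as in \eqref{one}, where $e$ is defined by
$$ew=\mu\,xy-\lambda\,yx.$$

Write $yy,\ xz,\ zx,\ yz,\ zy,\ zz,\ px$ as $w$ times
$c,\ l,\ r,\ \sigma,\ \sigma_1,\ \sigma_2,\ u$. The identities $(x,z,x)$,
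$(x,z,y)$ and $(y,z,x)$ say that $\sigma_1=\lambda\sigma_2=\mu\sigma_2=0$. Thus
$\sigma_1=\sigma_2=0$. Then $(x,y,x)$ and $(x,y,y)$ say that
$$c=\mu l+(\mu-\lambda)r,\qquad\lambda\sigma=0,$$
and all other identities hold. So the possible tables are \eqref{one} with
$\lambda\sigma=0$.

If $\sigma=l=r=u=0$, then $w\in A_2$ forces $e\ne0$. The ring has the basis
$x,y,xy,yx$ with all further products zero, and it is G5.

Otherwise $\gen w$ is characteristic, being $pA$ if $u\neq0$ and $A_4$ if $u=0$.
The other choices of generators are $w'=\omega w$ and, modulo $\gen w$,
$$x'\equiv\alpha x+\eta y+\theta z,\qquad
y'\equiv\alpha^2y+\alpha\eta(\lambda+\mu)z,\qquad z'\equiv\alpha^3z.$$
In particular $(\lambda,\mu)$ is an invariant. We compute
\begin{align*}
x'y'&=\alpha^3xy+\bigl(\alpha^2\eta c+\alpha^2\eta(\lambda+\mu)l
+\alpha\eta^2(\lambda+\mu)\sigma\bigr)w,\\
y'x'&=\alpha^3yx+\bigl(\alpha^2\eta c+\alpha^2\eta(\lambda+\mu)r
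+\alpha^2\theta\sigma\bigr)w.
\end{align*}
We have $(\mu-\lambda)c+(\lambda+\mu)(\mu l-\lambda r)=\Delta$ and
$\lambda\sigma=0$. Hence the new constants satisfy
\begin{gather*}
\omega e'=\alpha^3e+\alpha^2\eta\Delta+\alpha\eta^2\mu^2\sigma,\\
\omega l'=\alpha^4l+\alpha^3\eta\sigma,\qquad \omega r'=\alpha^4r,\qquad
\omega\sigma'=\alpha^5\sigma,\qquad \omega u'=\alpha u.
\end{gather*}

If $\sigma\ne0$, then $\lambda=0$. We make $\sigma=1$ and $l=0$, which leaves
$\omega=\alpha^5$ and $\eta=0$. This is G1, with $t=1/\alpha$.

If $\sigma=0$ and $(l,r)\neq(0,0)$, we make $(l,r)\in\Pi$, which leaves
$\omega=\alpha^4$. If $\Delta\ne0$ or $e=0$, we reach $e=0$ and get G2.
Otherwise a unique $\alpha$ makes $e=1$, and we get G3. The equation $\Delta=0$
has $p+1$ solutions $(l,r)\in\Pi$ when $\mu=0$, and one for each of the other
$p$ pairs $(\lambda,\mu)$. This explains the factor $2p+1$.

If $\sigma=l=r=0$, we make $u=1$, which leaves $\omega=\alpha$. This is G4.

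\subsection{Trivial socle}\label{trivial}

By Lemma \ref{ann}, the remaining rings are exactly those whose brace has
trivial socle. For them $pA=0$ and $L$ is injective. These are the braces
studied in \cite{PSN,Pu1}; we derive their normal form directly.

In a basis adapted to a flag, $\mathfrak g=L(A)$ is a four-dimensional Lie
subalgebra of the six-dimensional algebra $\mathfrak n$ of strictly lower
triangular matrices. We claim that $\mathfrak g$ contains the central matrix
unit $e_{41}$. Otherwise $\mathfrak h=\mathfrak g+ke_{41}$ is a subalgebra of
codimension one in the nilpotent algebra $\mathfrak n$. So it contains
$[\mathfrak n,\mathfrak n]=\gen{e_{31},e_{42},e_{41}}$. By dimension it also
contains a matrix $T$ with $(T_{21},T_{43})\ne(0,0)$. Since
$[e_{42},T]=T_{21}e_{41}$ and $[T,e_{31}]=T_{43}e_{41}$, we get
$e_{41}\in[\mathfrak h,\mathfrak h]\subseteq\mathfrak g$, a contradiction.

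Let $L_z=e_{41}$, and let $x,w$ be the first and last basis vectors. As $L$ is
injective, $z$ commutes with all of $A$. Thus $xz=zx=w$ and $M_2z=zM_2=0$.

If $z\notin M_2$, then $A=kz+M_2$, so the subring $M_2$ acts faithfully on
itself from the left. As $|M_2|=p^3$, this contradicts Lemma \ref{ann}. So
$z\in M_2$. Also $z\notin\gen w$, because $xz\ne0$. Since $\gen{z,w}$ is a left
ideal, we may take it as $M_3$. Choose $y\in M_2\setminus M_3$. Then
$wy=[w,y]\in\gen{z,w}$, and nilpotency of $[y,-]$ gives $wy=nz$ for some
$n\in k$. The identity $(w,x,y)$ reads
\begin{equation}\label{wxy}
(wx)y=-nw.
\end{equation}

Suppose that $wx\in M_3$. Nilpotency of $[x,-]$ gives $wx=mz$, so $n=0$ by
\eqref{wxy}. Then $(w,x,x)$ reads $mw=-mw$. Hence $L_w=0$, a contradiction.

So we may take $y=wx$, and then $yy=-nw$ by \eqref{wxy}. Write $xx=by+az+cw$ and
$xy=dz+ew$. The identity $(w,x,x)$ gives $yx=bnz-xy$. Now $(x,y,x)$ reads
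$$(2d-bn)w+2ey=(2bn-d)w.$$
As $p\geq5$, this gives $e=0$ and $d=bn$, so $yx=0$. Since $L_y\neq0$, we have
$n\ne0$. Replacing $x$ by $x-bw-\frac c2z$ leaves only the products
$$xx=az,\qquad xz=zx=w,\qquad wx=y,\qquad wy=nz,\qquad yy=-nw.$$
Dividing $y,z,w$ by $n$ makes $n=1$, and we have reached row H.

Conversely, in row H the non-zero commutators of basis vectors are $[w,x]=y$ and
$[w,y]=z$. One reads from the table that $[L_w,L_x]=L_y$, $[L_w,L_y]=L_z$,
$[L_x,L_y]=0$, and that $L_z$ is central. The four maps are strictly triangular
and linearly independent. So the table defines a ring with $\ker L=0$.

Finally, let $x',y',z',w'$ be another basis with a table of type H and parameter
$a'$. The elements commuting with $A$ form $\gen z$, so $z'=\zeta z$. Write
$x'=\alpha x+\eta y+\theta z+\tau w$. Then $w'=x'z'=\alpha\zeta w$, so
$\alpha\neq0$, and $y'=w'x'=\alpha\zeta(\alpha y+\eta z)$. The relation
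$w'y'=z'$ gives $\zeta=\alpha^{-3}$. Moreover
$$x'x'\equiv\alpha\tau y+(\alpha^2a+\tau\eta)z\pmod{\gen w},$$
so $\tau=0$ and $a'=\alpha^5a$. Every $\alpha\in k^*$ occurs, through the basis
$\alpha x,\ \alpha^{-1}y,\ \alpha^{-3}z,\ \alpha^{-2}w$. This proves the rule of
row H, which has $1+g_5$ orbits, and completes the proof of Theorem \ref{main}.
\qed

\end{document}
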